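\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\av}{\mathsf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\F}{\mathcal F}
\newcommand{\Exp}{\mathcal E}
\newcommand{\I}{\mathbb I}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\NA}{\textup{NA}$_1$}

\begin{document}

\title[Arbitrage of the first kind under arbitrary enlargements]{Arbitrage of the first kind under arbitrary filtration enlargements: two assets suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

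\begin{abstract}
We characterise the filtration enlargements that preserve the \emph{No Arbitrage of the First Kind} (\NA) condition in every semimartingale model with finitely many assets. No assumption is made on either filtration. Stability holds if and only if it holds for all markets made of two bounded martingales, and one asset is not enough. Equivalently, the compensators of each stopping time in the two filtrations are equivalent, and the integrability test of the smaller filtration remains valid for integrands of the larger one. Under Jacod's hypothesis this becomes an explicit condition on the conditional densities, strictly weaker than that of Acciaio, Fontana and Kardaras. We also answer a question of theirs.
\end{abstract}

\maketitle

\section*{Introduction}

An investor who observes a filtration $\bG$, larger than the filtration $\bF$ of the market, may find arbitrages where others see none. This paper determines the pairs $\bF\subseteq\bG$ for which such an investor never finds an arbitrage of the first kind, whatever finite collection of assets is traded.

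Previous answers require structure on the enlargement or on $\bF$. For a progressive enlargement stopped at the random time, the problem was solved by Aksamit, Choulli, Deng and Jeanblanc \cite{ACDJ} and by Acciaio, Fontana and Kardaras \cite{AFK}; see also Song \cite{Son14} for a fixed model, and \cite{ACDJ2} for the period after certain honest times. For an initial enlargement under Jacod's density hypothesis, \cite{AFK} shows that \NA\ is stable if the conditional densities do not jump to zero (see also \cite{ACJ}). The converse given there uses a possibly uncountable family of assets, so it does not characterise stability for finite markets.

For general enlargements, the closest work is that of Song \cite{Son15}. He characterises stability, which he calls full viability, when a finite-dimensional local martingale has the representation property in $\bF$. In that case stability gives one deflator common to all $\bF$-local martingales. Imkeller and Perkowski \cite{IP} show that a universal supermartingale density forces a generalised Jacod condition. For continuous prices, the role of the information drift is well known; see \cite{ADI}.

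We remove all these structural hypotheses. Theorem~\ref{thm:main} gives a necessary and sufficient condition for an arbitrary pair of filtrations and an arbitrary random horizon. It also shows that stability can be tested on two assets, and Theorem~\ref{thm:one} shows that this number is optimal. Under Jacod's hypothesis, Theorem~\ref{thm:init} gives the exact condition for stability of all models. For a fixed model it weakens the sufficient condition of \cite{AFK} and removes the separability assumption made there.

In this generality a stable enlargement need not admit a common deflator, so the methods of \cite{AFK,Son15} are not available. We use instead a deterministic inequality, which bounds the insider's advantage in $d$ assets by her average gain in a random market of two assets. A randomisation in time makes the bound uniform, and the num\'eraire portfolio of Karatzas and Kardaras \cite{KK} completes the argument.

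Section~\ref{sec:main} states the results and gives three examples. Section~\ref{sec:ineq} proves the deterministic inequality. Sections~\ref{sec:gen} and~\ref{sec:init} treat arbitrary and initial enlargements, respectively.

\section{Main Results}\label{sec:main}

\subsection{Probabilistic set-up}
Let $\bF\subseteq\bG$ be filtrations on $(\Omega,\F,\PP)$ satisfying the usual hypotheses, and let $\tau$ be a $\bG$-stopping time with values in $[0,\infty]$. We use the notation of \cite{JS}: $H\cdot X$ is a stochastic or Stieltjes integral and $W*\nu$ an integral against a random measure. We write $\kappa(f)$ for $\int f\ud\kappa$, and $\pi x$ for the scalar product in $\R^d$. Set
\[
q(y)=\frac{y^2}{1+|y|},\qquad h(y)=(y\wedge1)\vee(-1),\qquad u(y)=\frac{y}{1+y}\quad(y>-1).
\]
The function $q$ is even and convex, and $q(\lambda y)\le\lambda^2q(y)$ for $\lambda\ge1$. Hence $q(y+y')\le2q(y)+2q(y')$. Also $h^2\le2q$ and $|y-h(y)|\le q(y)$. For $y\ge-1/2$ we have $q(y)\le y-u(y)\le 3q(y)\wedge 2y^2$.

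\subsection{The market model}
As in \cite{AFK}, a market is a finite family $S=(S^1,\dots,S^d)$ of nonnegative $\bF$-semimartingales, and a wealth process is a nonnegative process $1+H\cdot S$. Condition \NA$(\bF,S)$ is equivalent to boundedness in probability of the set of wealths at time $T$, for every $T<\infty$ \cite[Proposition 1]{Kar}. It is also equivalent to the existence of a \emph{deflator}: a process $Y>0$ with $Y_0=1$ such that $Y$ and $YS$ are local martingales \cite[Theorem 2.6]{TS}. Condition \NA$(\bG,S^\tau)$ is defined in the same way, and includes the requirement that $S^\tau$ be a $\bG$-semimartingale.

\begin{defn}
The enlargement is \emph{stable up to $\tau$} if \NA$(\bF,S)$ implies \NA$(\bG,S^\tau)$ for every $d$ and every market $S$. When $\tau=\infty$ we just say \emph{stable}.
\end{defn}

\subsection{Main results under arbitrary filtration enlargement}
For an $\bF$-stopping time $\sigma$, let $D^\sigma$ and $\widetilde D^\sigma$ be the compensators of $(\I_{\{0<\sigma\le t\}})_{t\ge0}$ in $\bF$ and in $\bG$. For a real $\bF$-local martingale $M$, let $M^c$ be its continuous martingale part and $\nu^M$ the compensator of its jump measure, both in $\bF$. Define, path by path,
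\[
Q^M(H)=H^2\cdot[M^c]+q(Hx)*\nu^M .
\]
For $\bF$-predictable $H$, finiteness of $Q^M(H)$ is the usual test for $H\cdot M$ to exist as an $\bF$-local martingale. Consider the following conditions.
\begin{itemize}
\item[(A)] For every $\bF$-stopping time $\sigma$, the measures $\mathrm dD^\sigma$ and $\mathrm d\widetilde D^\sigma$ are a.s.\ equivalent on $(0,\tau]$.
\item[(B)] For every bounded real $\bF$-martingale $M$, the process $M^\tau$ is a $\bG$-semimartingale. Moreover, every $\bG$-predictable $H$ for which $Q^M(H)^\tau$ is a finite process is $M^\tau$-integrable in $\bG$.
\end{itemize}

\begin{thm}\label{thm:main}
The following statements are equivalent:
\begin{enumerate}
\item The enlargement is stable up to $\tau$.
\item \NA$(\bG,S^\tau)$ holds for every pair $S=(S^1,S^2)$ of bounded nonnegative $\bF$-martingales.
\item Conditions \textup{(A)} and \textup{(B)} hold.
\end{enumerate}
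\end{thm}

A version of (A) for jumps at predictable times appears in \cite{Son15}. The next result shows that two assets are needed in (2), even if one tests all one-asset models and not only martingales. It is proved in \S\ref{ex:one}.

\begin{thm}\label{thm:one}
There is an initial enlargement that is not stable, although \NA$(\bF,S)$ implies \NA$(\bG,S)$ for every market with a single asset.
\end{thm}

\subsection{Main results under initial filtration enlargement}\label{sub:init}
Let $J$ be a random variable with values in a Lusin space $(E,\mathcal B_E)$ and with law $\gamma$. Let $\bG$ be the usual augmentation of $(\F_t\vee\sigma(J))_{t\ge0}$. \emph{Jacod's hypothesis} \cite{Jac} says that, for each $t$, the $\F_t$-conditional law of $J$ is a.s.\ absolutely continuous with respect to $\gamma$. The densities $p^x_t$ can then be chosen jointly measurable, with each $p^x$ a c\`adl\`ag $\bF$-martingale \cite[Lemma 1.10]{AFK}. Let $\eta^x\in(0,\infty]$ be the time at which $p^x$ jumps from a positive value to zero. For an $\bF$-stopping time $\sigma$, consider the condition
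\begin{equation}\label{eq:N}
\PP[\eta^x=\sigma<\infty\mid\F_{\sigma-}]<1\quad\text{a.s., for $\gamma$-a.e. }x\in E .
\end{equation}
The exceptional set of values $x$ may depend on $\sigma$.

\begin{thm}\label{thm:init}
Under Jacod's hypothesis, the following statements hold:
\begin{enumerate}
\item Suppose that \NA$(\bF,S)$ holds, and that \eqref{eq:N} holds for every $\sigma$ with $\Delta S_\sigma\ne0$ on $\{\sigma<\infty\}$. Then \NA$(\bG,S)$ holds.
\item The enlargement is stable if and only if \eqref{eq:N} holds for every $\bF$-stopping time $\sigma$. Otherwise, \NA\ fails in $\bG$ for a single bounded $\bF$-martingale.
\end{enumerate}
\end{thm}

\begin{rem}
The conclusion of (1) is obtained in \cite[Theorem 1.11]{AFK} when $L^1(\PP)$ is separable and $\PP[\eta^x<\infty,\Delta S_{\eta^x}\ne0]=0$ for $\gamma$-a.e.\ $x$. The latter condition makes the left side of \eqref{eq:N} vanish at the jump times of $S$. For a fixed model, our condition too is only sufficient.

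The condition for all models in \cite[Theorem 1.12]{AFK} is that $\PP[\eta^x<\infty]=0$ for $\gamma$-a.e.\ $x$. In \cite[Remark 1.13]{AFK} it is asked whether its failure implies that some martingale $\PP[J\in B\mid\F_t]$, $B\in\mathcal B_E$, jumps to zero with positive probability. The example in \S\ref{ex:circle} shows that the answer is no, and that this condition is not necessary for stability.
\end{rem}

\subsection{Examples}

\subsubsection{One asset is not enough: proof of Theorem~\ref{thm:one}}\label{ex:one}
For $n\ge5$ set $t_n=1-1/n$, $\varepsilon_n=1/(n\log^2n)$ and $m_n=\lfloor\log_4(1/(2\varepsilon_n))\rfloor$. Then $\sum\varepsilon_n<\infty$ and $\sum m_n\varepsilon_n=\infty$. On $\{0,\dots,m_n\}$ define probabilities by
\[
\mu_n(k)=4^{-k},\qquad \mu_n^k=\mu_n+\tfrac12 4^{-k}(\delta_0-\delta_k)\qquad(1\le k\le m_n),
\]
with the remaining mass of $\mu_n$, at least $2/3$, placed at $0$. Put $\mu_n^0=\mu_n$.

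Let the pairs $(J_n,Z_n)$ be independent, with $\PP[J_n=k]=\varepsilon_n4^k$ for $1\le k\le m_n$ and $J_n=0$ otherwise. Given $J_n$, let $Z_n$ have law $\mu_n^{J_n}$. The filtration $\bF$ reveals $Z_n$ at time $t_n$, and $\bG$ is its initial enlargement with $J=(J_n)$. Since $\PP[Z_n=k]=4^{-k}-\varepsilon_n/2$ for $k\ge1$, the $\chi^2$-distance from the law of $Z_n$ to $\mu_n$ is $O(\varepsilon_n)$. By Kakutani's theorem, there is $\QQ\sim\PP$ under which the $Z_n$ are independent with laws $\mu_n$.

\emph{Two assets.} Let $S^1,S^2$ be bounded nonnegative $(\bF,\QQ)$-martingales whose jumps at $t_n$ are small positive multiples of the $\mu_n$-centred versions of $3^{Z_n}\I_{\{Z_n\ge1\}}$ and $(5/2)^{Z_n}\I_{\{Z_n\ge1\}}$. Fix $0<\lambda\le1/2$. On $\{J_n=k\ge1\}$ let
\[
f(0)=0,\qquad f(j)=\lambda\bigl(3^{j-k-1}-(5/2)^{j-k-1}\bigr)\quad(j\ge1).
\]
Then $f\ge-1/2$ and $f(k)=-\lambda/15$. At $t_n$ the insider can multiply her wealth by $(1+f(Z_n))/(1+\mu_n(f))$. The reciprocal of this factor has conditional mean at most
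\[
\exp\bigl(\mu_n(f)-\mu_n^k(u(f))\bigr)\le\exp\bigl(3\mu_n(q(f))-\lambda4^{-k}/30\bigr).
\]
We have $4^k\mu_n(q(f))\le\sum_{i\in\Z}4^{-i}q\bigl(\lambda(3^{i-1}-(5/2)^{i-1})\bigr)$, which is $o(\lambda)$ by dominated convergence. For small $\lambda$ the conditional mean is therefore at most $\exp(-\lambda4^{-k}/60)$. Now $\sum_n4^{-J_n}\I_{\{J_n\ge1\}}=\infty$ a.s., because its terms are independent and bounded, with means $m_n\varepsilon_n$. By supermartingale convergence, the wealth at $t_n$ tends to infinity. So \NA$(\bF,S)$ holds and \NA$(\bG,S)$ fails.

\emph{One asset.} Let $S$ be one asset with a deflator $Y$ in $(\bF,\QQ)$. Both processes are constant between the times $t_n$ and after time $1$, and are continuous at $1$. Let $X$ be an insider's wealth. Given $J$ and the past, regard $y=Y_{t_n}/Y_{t_n-}$ and $1+f=X_{t_n}/X_{t_n-}$ as functions of $Z_n$; zero wealth stays at zero and can be ignored. Then $f$ is a multiple of $\Delta S_{t_n}$, $f\geq-1$, and $\mu_n(y)=\mu_n(y(1+f))=1$.

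Put $a=\sqrt{y(1+f)}$, $b=\sqrt y$, $s=\sqrt{ab}$ and $e^2=\|a-1\|^2+\|b-1\|^2$, with norms in $L^2(\mu_n)$. As $s\le(a+b)/2$ and $s$ lies between $a$ and $b$,
\[
\mu_n(s)\le1-e^2/4,\qquad |s(0)-1|\le2e .
\]
Moreover $1-s\le(1-b)^++f^-$, and $f^-\le2(1-a/b)^+\le2(1-a)^++2(b-1)^+$. The latter gives $\|f^-\|\le3e$.

Let $w$ be the sum of $(1-b)^+$, $(\Delta S_{t_n})^+$ and $(\Delta S_{t_n})^-$, each normalised to have norm one unless it vanishes. Then $1-s\le3ew$ and $\|w\|\le3$, and $w$ depends neither on $J$ nor on the strategy. For $k\ge1$,
\[
\mu_n^k(s)\le1-\frac{e^2}4+\frac{4^{-k}e}{2}(2+3w(k))\le1+5\cdot16^{-k}(1+w(k)^2).
\]
Let $r_n=5\cdot16^{-J_n}(1+w(J_n)^2)\I_{\{J_n\ge1\}}$. Then $\EE[r_n]\le50\varepsilon_n$, and the sequence $X_{t_n}^{1/4}Y_{t_n}^{1/2}\prod_{j\le n}(1+r_j)^{-1}$ is a supermartingale in $\bG$. Since $\sum r_n<\infty$ and $Y_1>0$, the insider's wealths are bounded in probability. Applied to simple strategies, this shows that $S$ is a $\bG$-semimartingale \cite[Theorem 1.3]{KP}. Applied to all strategies, it gives \NA$(\bG,S)$.\qed

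\subsubsection{A stable enlargement whose densities jump to zero}\label{ex:circle}
Let $O$ be a dense open subset of the circle $\R/\Z$ with measure $|O|=1/2$. Let $U$ and $V$ be independent, uniform on the circle and on $O$ respectively. The filtration $\bF$ reveals $U$ at time $1$, and $J=U+V$. Then $p^x_t=1$ for $t<1$ and $p^x_1=2\I_O(x-U)$. Thus $\PP[\eta^x=1]=1/2$ for every $x$.

If $|A|,|B|>0$, the function $v\mapsto|B\cap(A+v)|$ is continuous, nonnegative and not identically zero. Its integral over $O$ is therefore positive, that is, $\PP[U\in A,J\in B]>0$. Consequently $\PP[J\in B\mid\F_1]>0$ a.s.\ whenever $\gamma(B)>0$, and none of these martingales jumps to zero.

Next, let $\sigma$ be a stopping time with $\{\sigma=1\}=\{U\in A\}$ and $|A|>0$. This event is an atom of $\F_{\sigma-}$. So the inequality in \eqref{eq:N} fails exactly for $x$ in $B=\{x:|A\cap(x-O)|=0\}$. As $\PP[U\in A,J\in B]=0$, the set $B$ is null. By Theorem~\ref{thm:init}, the enlargement is stable.

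\subsubsection{A stable enlargement without a common deflator}
Let $\bF$ be generated by independent Brownian motions $W^i$, $i\ge1$. Let $J=(W^i_1+N^i)_{i\ge1}$, where the $N^i$ are independent standard normal variables, independent of $\bF$. Jacod's hypothesis fails, by Kakutani's theorem. The $\bG$-drift rate of $W^i$ is $\alpha^i_t=\I_{\{t\le1\}}(J^i-W^i_t)/(2-t)$. Since $\sum_i(\alpha^i_t)^2=\infty$ for $t\le1$, the $W^i$ have no common deflator in $\bG$.

A bounded martingale $M=\sum_iH^i\cdot W^i$ has drift rate $\sum_iH^i_t\alpha^i_t$. Given $\F_t$, this is centred Gaussian with variance $|H_t|^2/(2-t)$ for $t\le1$. The drift is thus $\alpha\cdot[M]$ with $\EE[(\alpha^2\cdot[M])_\infty]\le\log2$, which gives (B). Condition (A) holds because all $\bF$-stopping times are predictable. So the enlargement is stable.

\section{A Comparison Inequality for Finite Jump Measures}\label{sec:ineq}

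This section is deterministic. Let $U\subset\R^d\setminus\{0\}$ be finite. Let $\kappa,\kappa'$ be finite measures on $U$, to be thought of as jump intensities in $\bF$ and in $\bG$, and put $\Lambda=\kappa'-\kappa$. For $W=(W^1,W^2):U\to\R^2$ and $n\ge1$, define
\begin{align*}
\Gamma_0(W)&=\sup\{\kappa'(u(\pi W))-\kappa(\pi W):\pi\in\R^2,\ \pi W\ge-1/2\text{ on }U\},\\
\Gamma_n(W)&=\sup\{|\Lambda(h(\pi W^1))|+\kappa'(h(\pi W^1)^2)-n\kappa(q(\pi W^1)):\pi\in\R\}.
\end{align*}
The gain $\Gamma_0$ will be controlled by statement (2) of Theorem~\ref{thm:main}, and the $\Gamma_n$ by condition (B). All these quantities lie in $[0,2(\kappa+\kappa')(U)]$, and are unchanged when $W$ is multiplied by a positive number. The suprema may be taken over rational $\pi$, so they are Borel in $(W,\kappa,\kappa')$.

We write $\av$ for the mean over an auxiliary random choice with countably many outcomes. \emph{The law of this choice never depends on $\kappa$, on $\kappa'$, or on the integer $k$ used below.} We use without comment that a positive combination of such means is a multiple of a single one, the multiple being the sum of the coefficients.

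Let $\Phi$ be the class of bounded functions $\phi(y)=ay+y^2r(y)$ on $\R$ with $r$ continuous.

\begin{prop}\label{prop:ineq}
Given $d\ge1$, $n\ge0$, $\phi\in\Phi$ and $\delta>0$, there is $C<\infty$ with the following property. For every $U$ and every finite measure $m$ charging each point of $U$, there is a random $W$ such that
\[
\Lambda(\phi(\pi x))\le\delta\,\kappa(q(\pi x))+C\,\av\,\Gamma_n(W)
\]
for all $\pi\in\R^d$, all $\kappa'$, and all $\kappa$ with $m/2\le\kappa\le m$.
\end{prop}

\subsection{Block systems}
Until \S\ref{sub:proofineq}, assume $\kappa\le m$ and fix a function $\ell:U\to\Z$ such that
\begin{equation}\label{eq:level}
m(\ell>k)\le4^{-k}\qquad(k\in\Z).
\end{equation}
For functions $f$ on $U$, put
\[
P_kf=f\,\I_{\{\ell\le k\}},\qquad \|f\|=\max\{m(f^2)^{1/2},\ \max_U2^{-\ell}|f|\}.
\]
A \emph{block system} $b$ consists of finitely many disjoint nonempty intervals $I_1<I_2<\cdots$ of $\Z$ and of functions $g_i$ supported on $\{\ell\in I_i\}$ with $\|g_i\|\le1$. Set $b_k=P_kg_i$ if $k\in I_i$, and $b_k=0$ if $k$ lies in no $I_i$.

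Recall Auerbach's lemma: a finite-dimensional normed space has a basis of unit vectors in which every coordinate of every vector is bounded by the norm of that vector.

\begin{lem}\label{lem:blocks}
For each $D$ there is a constant $C_D$ with the following property. Let $I$ be an interval of $\Z$, and $V$ a space of dimension at most $D$ of functions supported on $\{\ell\in I\}$. Then there is a random block system $b$, with intervals contained in $I$, such that
\[
|\Lambda(P_kv)|\le C_D\,\|P_kv\|\,\av|\Lambda(b_k)|\qquad(k\in I,\ v\in V).
\]
\end{lem}

\begin{proof}
We use induction on $D$; the case $V=\{0\}$ is trivial. The seminorms $N_k(v)=\|P_kv\|$ increase with $k$ and are eventually constant. Let $k_1$ be the least $k$ with $N_k\ne0$, and $k_0=k_1-1$. Let $k_{i+1}$ be the least $k\in I$ with $k>k_i$ and $N_k\ge2N_{k_i}$ on all of $V$. After finitely many steps there is no such $k$, and the remaining $k_i$ are set to $\infty$.

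Take $k\in I\cap[k_i,k_{i+1})$ with $i\ge1$, and $v$ with $N_k(v)\le1$. Then
\[
P_kv=(P_k-P_{k_i})v+\sum_{s=0}^{i-1}v_{i-s},\qquad v_j:=(P_{k_j}-P_{k_{j-1}})v,\qquad\|v_{i-s}\|\le2^{-s}.
\]

\emph{The sum.} Let $e_{j,1},\dots,e_{j,D}$ be an Auerbach basis of $(P_{k_j}-P_{k_{j-1}})V$, padded with zeros. Then $|\Lambda(v_{i-s})|\le2^{-s}\sum_a|\Lambda(e_{i-s,a})|$. Fix $s$ and $a$, and let $j$ run through a residue class modulo $s+2$. The intervals $I\cap(k_{j-1},k_{j+s+1})$ are disjoint, and with the functions $e_{j,a}$ they form a block system. For the class of $i-s$, its $k$-th term is $e_{i-s,a}$. These systems have total weight $D\sum_{s\ge0}(s+2)2^{-s}=6D$.

\emph{The first term.} It vanishes unless $k\in I_i':=I\cap(k_i,k_{i+1})$. If $I_i'$ is nonempty, the definition of $k_{i+1}$ provides $e\in V$ with $N_{k_i}(e)=1$ and $N_{k'}(e)\le2$ for all $k'\in I'_i$. By Hahn--Banach, there is a linear functional $\psi$ on $V$ with $\psi(e)=1$ and $|\psi|\le N_{k_i}$. Write $v=\psi(v)e+v'$. Then $|\psi(v)|\le1$, $v'\in\ker\psi$ and $N_k(v')\le3$.

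As $i$ varies, the functions $\frac12e\,\I_{\{\ell\in I_i'\}}$ form one block system, which we give weight $2$. For $v'$, apply the induction hypothesis to $\I_{\{\ell\in I_i'\}}\ker\psi$ on $I_i'$. Juxtapose the resulting random systems over $i$, with weight $3C_{D-1}$. Thus $C_D=6D+2+3C_{D-1}$ will do.
\end{proof}

\subsection{Trading a block system}
In the next proof, the payoff $3^\ell$ offsets the losses of the other asset on $\{\ell>k\}$. This is where the second asset is needed.

\begin{lem}\label{lem:trade}
For each $n\ge0$ there is $C$, depending only on $n$, such that every block system $b$ admits a random $W$ with
\[
2^{-k}|\Lambda(b_k)|+\kappa'(\ell>k)\le C\bigl(4^{-k}+\av\,\Gamma_n(W)\bigr)\qquad(k\in\Z).
\]
\end{lem}

\begin{proof}
Let $\epsilon_i$ be independent fair signs and $\xi=\sum_i\epsilon_i(5/4)^ig_i$. Given $k$, put $f=2^{-k}(4/5)^i\epsilon_i\xi$ if $k\in I_i$, and $f=0$ if $k$ lies in no $I_i$. Put also $z=3^{\ell-k}$ and $w=(5/2)^{\ell-k}$. Then
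\[
\av P_kf=2^{-k}b_k,\qquad |f|\le1\text{ on }\{\ell\le k\},\qquad|f|\le w\text{ on }\{\ell>k\}.
\]
The last bound holds because $\ell\in I_{i'}$ and $i'\ge i$ imply $i'-i\le\ell-k$ on $\{\ell>k\}$. Summing geometric series and using \eqref{eq:level}, we get
\begin{equation}\label{eq:geom}
\|P_kf\|+\|P_kz\|+\|P_kw\|\le C2^{-k},\qquad m(z\I_{\{\ell>k\}})\le C4^{-k}.
\end{equation}
In particular, $m(q(f))+m(q(z))\le C4^{-k}$.

\emph{The case $n\ge1$.} We have $h(z)=1$ on $\{\ell>k\}$ and $h(f)=f$ on $\{\ell\le k\}$. Hence
\begin{align*}
\kappa'(\ell>k)&\le\Gamma_n(3^\ell,0)+Cn4^{-k},\\
|\Lambda(P_kf)|&\le\Gamma_n(\xi,0)+Cn4^{-k}+(\kappa+\kappa')(\ell>k).
\end{align*}
Averaging over the signs gives the claim.

\emph{The case $n=0$.} Suppose that $F$ is a linear combination of the coordinates of some $W$, and that
\begin{equation}\label{eq:F}
|F|\le3\text{ on }\{\ell\le k\},\qquad\tfrac12\le F\le3z\text{ on }\{\ell>k\},\qquad\|P_kF\|\le C2^{-k}.
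\end{equation}
For $0<\lambda\le1/6$ we have $\lambda F\ge-1/2$. Also $u(\lambda F)\ge\lambda F-2\lambda^2F^2$ everywhere, and $u(\lambda F)\ge\lambda/3$ on $\{\ell>k\}$. Therefore
\[
\Gamma_0(W)\ge\lambda\Lambda(P_kF)-2\lambda^2\kappa'(P_kF^2)+\tfrac\lambda3\kappa'(\ell>k)-C\lambda4^{-k}.
\]
Here $\kappa'(P_kF^2)\le\Lambda(P_kF^2)+C4^{-k}$ and $\|P_kF^2\|\le C2^{-k}$. The function $F^2$ lies in the span of $(W^1)^2$, $W^1W^2$ and $(W^2)^2$. Lemma~\ref{lem:blocks}, with $D=3$, gives a random block system $b'$ depending only on $W$ such that
\begin{equation}\label{eq:basic}
\Lambda(P_kF)+\tfrac13\kappa'(\ell>k)\le\lambda^{-1}\Gamma_0(W)+C4^{-k}+C\lambda2^{-k}\av|\Lambda(b'_k)| .
\end{equation}
We apply this twice.

First take $W=(\xi,3^\ell)$ and $F=z\pm f$, with the sign of $\Lambda(b_k)$. Condition \eqref{eq:F} holds because $3^j-(5/2)^j\ge1/2$ for $j\ge1$. The mean of the left side of \eqref{eq:basic} is
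\[
2^{-k}|\Lambda(b_k)|+\Lambda(P_kz)+\tfrac13\kappa'(\ell>k).
\]

To cancel $\Lambda(P_kz)$, take fair signs $\epsilon'_j$, $j\in\ell(U)$. Let $W=(\epsilon'_\ell(5/2)^\ell,3^\ell)$ and $F=z+2\epsilon'_\ell w$. With $j$ ranging over $\ell(U)$, set
\[
Z=\prod_{j\le k}\bigl(1-(6/5)^{j-k}\epsilon'_j\bigr)\prod_{k<j\le k+3}(1+\epsilon'_j).
\]
Then $0\le Z\le8\mathrm e^6$, $\av Z=1$ and $\av[ZP_kF]=-P_kz$. Condition \eqref{eq:F} holds whenever $Z>0$, because $3^j-2(5/2)^j\ge1/2$ for $j\ge4$. Multiply \eqref{eq:basic} by $Z$ and average. The left side becomes $-\Lambda(P_kz)+\frac13\kappa'(\ell>k)$. On the right we replace $Z$ by $8\mathrm e^6$, so that the random choice is independent of $k$.

Add the two estimates. With $\Theta(b)=2^{-k}|\Lambda(b_k)|+\frac23\kappa'(\ell>k)$, we obtain a random $W$ and a random $b'$ such that
\[
\Theta(b)\le C\bigl(4^{-k}+\lambda^{-1}\av\,\Gamma_0(W)\bigr)+C\lambda\,\av\,\Theta(b'),
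\]
where $C$ is absolute. Fix $\lambda$ with $C\lambda\le1/2$, apply the same bound to each value of $b'$, and iterate. The remainder tends to zero, since $\Theta\le2(\kappa+\kappa')(U)$ for every block system.
\end{proof}

The coefficient of $4^{-k}$ can now be made arbitrarily small.

\begin{lem}\label{lem:small}
Given $n$, $D$ and $\delta>0$, there is $C$ such that every space $V$ of functions on $U$ of dimension at most $D$ admits a random $W$ with
\[
|\Lambda(P_kv)|\le\delta4^{-k}+C\,\av\,\Gamma_n(W)\qquad\text{whenever }v\in V,\ \|P_kv\|\le2^{-k}.
\]
\end{lem}

\begin{proof}
Let $b$ be a block system and $L\ge1$. For $k\in I_i$, write $b_k=P_{k+L}g_i-(P_{k+L}-P_k)g_i$. When $i$ runs through a class modulo $L+1$, the intervals $I_i+\{0,\dots,L\}$ with the functions $g_i$ form a block system. When $k$ runs through a class modulo $L$, so do the intervals $(k,k+L]$ with the nonzero functions $(P_{k+L}-P_k)g_i$, where $k\in I_i$. We thus have $2L+1$ systems $b^s$ with $|\Lambda(b_k)|\le\sum_s|\Lambda(b^s_{k+L})|$ for all $k$. Lemma~\ref{lem:trade}, applied at $k+L$, gives
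\[
2^{-k}|\Lambda(b_k)|\le C(2L+1)\bigl(2^{-L}4^{-k}+2^L\av\,\Gamma_n(W)\bigr).
\]
Combine this with Lemma~\ref{lem:blocks} and take $L$ large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ineq}}\label{sub:proofineq}
Consider the space of functions $y=\pi x$ on $U$. The sets $\mathcal C_k=\{y:m(q(y))\le4^{-k}\}$ are symmetric convex bodies in this space, and $2\mathcal C_{k+1}\subseteq\mathcal C_k\subseteq4\mathcal C_{k+1}$. Define on $U$
\[
r_k=\max_{y\in\mathcal C_k}|y|,\qquad\ell=\min\{k:r_k\le2d\}.
\]
An Auerbach basis $(y_i)$ for $\mathcal C_k$ gives $r_k\le\sum_i|y_i|$. By convexity, $m(q(r_k/d))\le4^{-k}$. As $q(2)>1$, \eqref{eq:level} follows. If $y\in\mathcal C_k$, then on $\{\ell\le k\}$ we have $|y|\le2^{\ell-k}r_\ell\le2d\,2^{\ell-k}$, and hence $y^2\le(1+2d)q(y)$. Thus $\|P_ky\|\le2d\,2^{-k}$.

Fix an integer $L\ge1$ and put $R=2d\,4^L$. Applying the Weierstrass theorem to $r$, choose a polynomial $p$ with $p(0)=0$ and $\phi\le p\le\phi+\delta q/3$ on $[-R,R]$. Given $y=\pi x\not\equiv0$, choose $k$ with $4^{L-k-1}<m(q(y))\le4^{L-k}$. Then
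\[
y\in4^L\mathcal C_k,\qquad 4^{-k}\le8\cdot4^{-L}\kappa(q(y)).
\]
So $|y|\le R$ on $\{\ell\le k\}$, and $\|P_kp(y)\|\le C'2^{-k}$ with $C'$ depending only on $p$ and $R$. Moreover,
\[
\Lambda(\phi(y))\le\Lambda(P_kp(y))+\tfrac\delta3\kappa(q(y))+\sup|\phi|\,(\kappa+\kappa')(\ell>k).
\]
By Lemma~\ref{lem:trade}, the last term is at most $C(4^{-k}+\av\,\Gamma_n(W))$, with $C$ independent of $L$. Choose $L$ so that $8C4^{-L}\le\delta/3$. Finally, $p(y)$ lies in the space of polynomials in $x$ of degree at most $\deg p$, whose dimension is bounded independently of $U$. By Lemma~\ref{lem:small}, the first term is at most $\frac\delta3\kappa(q(y))+C''\av\,\Gamma_n(W)$.\qed

\section{Arbitrage of the First Kind in Arbitrarily Enlarged Filtrations}\label{sec:gen}

Throughout this section we assume statement (2) or statement (3) of Theorem~\ref{thm:main}. By localisation and addition of constants, both (2) and (B) extend to locally bounded local martingales. Every $\bF$-local martingale $M$ is the sum of a locally bounded one and a process of finite variation. Hence $M^\tau$ is a $\bG$-semimartingale, and it is special because $\sup_{s\le\cdot}|M_s-M_0|$ is locally integrable. Let $B(M)$ be its $\bG$-drift. Brackets, and integrals of bounded $\bF$-predictable processes, are the same in both filtrations up to $\tau$.

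We fix $T<\infty$. Time integrals are over $(0,T\wedge\tau]$, and $\bG$-predictable integrands are taken to vanish after $T\wedge\tau$.

\subsection{Compensators and drifts}

\begin{lem}\label{lem:A}
If \textup{(A)} fails, then \NA\ fails in $\bG$, up to $\tau$, for some bounded real $\bF$-martingale. In particular, \textup{(2)} implies \textup{(A)}.
\end{lem}

\begin{proof}
Suppose (A) fails for $\sigma$. The predictable Lebesgue decomposition gives a $\bG$-predictable set $\Sigma\subseteq(0,\tau]$ such that exactly one of $\I_\Sigma\cdot D^\sigma$ and $\I_\Sigma\cdot\widetilde D^\sigma$ is the zero process. Let $N_t=\I_{\{0<\sigma\le t\}}-D^\sigma_t$, a locally bounded $\bF$-martingale. Then $\I_\Sigma\cdot N$ is nonzero, and is nondecreasing in the first case and nonincreasing in the second. This is an arbitrage of the first kind for a suitably stopped version of $N$.
\end{proof}

The use of the closed graph theorem in the next lemma is classical in this subject; see \cite[Chapter II]{Jeu}.

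\begin{lem}\label{lem:drift}
\textup{(i)} If $M^j\to0$ in $\mathcal H^1(\bF)$, the variation of $B(M^j)$ on $[0,T]$ tends to zero in probability.

\textup{(ii)} If $M$ is a continuous $\bF$-local martingale, then $B(M)=\alpha\cdot[M]$ on $[0,T]$, with $\int\alpha^2\ud[M]<\infty$ a.s.
\end{lem}

\begin{proof}
(i) The $\bG$-predictable processes of finite variation on $[0,T]$, null at zero, form a complete metrisable vector space under convergence of the variation in probability. So it suffices to show that $B$ has a closed graph. Let $M^j\to0$ and $B(M^j)\to B'$. Along a subsequence, the sum of the variation processes of $B(M^j)-B'$ is finite and predictable, hence locally bounded. The $\bG$-local martingales $(M^j)^\tau-B(M^j)$ then converge to $-B'$ locally in $\mathcal H^1(\bG)$. Thus $B'$ is a predictable local martingale of finite variation, and $B'=0$.

(ii) Under (2), this is the structure condition, which is equivalent to \NA\ for continuous prices \cite[Theorem 4]{Kar}. Assume (B). For a continuous semimartingale, an integrand must be integrable for the drift. Let $\Sigma$ be a $\bG$-predictable set with $\I_\Sigma\cdot[M]=0$, and let $V$ be the variation process of $\I_\Sigma\cdot B(M)$. Then $H=\I_{\Sigma\cap\{V>0\}}/V$ has $Q^M(H)=0$. So $\int\I_{\{V>0\}}V^{-1}\ud V<\infty$, which forces the continuous process $V$ to vanish. Hence $B(M)=\alpha\cdot[M]$.

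Suppose that $\int\alpha^2\ud[M]=\infty$ with probability $2\varepsilon>0$. Choose $r_1<r_2<\cdots$ such that, for each $s$, the integral of $\alpha^2$ over $\{r_s<|\alpha|\le r_{s+1}\}$ exceeds $2^s$ with probability at least $\varepsilon$. Put $H=2^{-s}\alpha$ on this set until the integral reaches $2^s$, and $H=0$ elsewhere. Then $Q^M(H)\le1$, while $\int H\alpha\ud[M]=\infty$ with probability at least $\varepsilon$. This contradicts (B).
\end{proof}

Now fix an $\R^d$-valued $\bF$-local martingale $X=X^c+X^d$, null at zero, with jump measure $\mu$. Choose an $\bF$-predictable increasing process $A$ such that $[X^c]=c\cdot A$ and the $\bF$-compensator of $\mu$ is $\nu=K_t(\mathrm dx)\ud A_t$. From now on, ``a.e.''\ refers to $\PP\otimes\mathrm dA$ on $(0,T\wedge\tau]$.

Apply (A) to the successive jump times of $X$ with jumps in a Borel set $O$ bounded away from zero. It follows that, up to $\tau$, the $\bG$-compensator of $\mu$ has the form $\nu'=K'_t(\mathrm dx)\ud A_t$, and that for each such $O$
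\begin{equation}\label{eq:supp}
K_t(O)=0\iff K'_t(O)=0\qquad\text{a.e.}
\end{equation}
Letting $O$ run through a countable base, we see that $K_t$ and $K'_t$ have a.e.\ the same support in $\R^d\setminus\{0\}$. We choose versions of both kernels that integrate $q(|x|)$ and have total mass at most $1/\Delta A$.

Choose Borel maps $f_j:\R^d\to\R^d$ with finite range such that $f_j(x)=0$ for $|x|\le1/j$, $|f_j(x)|\le|x|$, and $f_j(x)\to x$. Let $U_j$ be the set of nonzero values of $f_j$. Let $\kappa^j_t$ and $\kappa'^j_t$ be the images of $K_t$ and $K'_t$ under $f_j$, restricted to $U_j$.

A \emph{test family of order $j$} is a family $(W^\theta)_{\theta\in[0,1]}$ of processes with values in $(\R^2)^{U_j}$, jointly measurable for the Borel and $\bF$-predictable $\sigma$-fields. The process $\Gamma_n(W^\theta)$ is computed with $(\kappa^j,\kappa'^j)$. It is bounded by $\bar\rho=2(\kappa^j+\kappa'^j)(U_j)$, and
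\begin{equation}\label{eq:dom}
\int\bar\rho\ud A<\infty,\qquad\bar\rho\,\Delta A\le4 .
\end{equation}

\subsection{A uniform bound for test families}
Boundedness in probability does not pass to convex hulls in general. The following gliding-hump argument overcomes this by switching between tests over time.

\begin{lem}\label{lem:mix}
For $s\ge1$, let $(\rho^{s,\theta})_{\theta\in[0,1]}$ be jointly measurable nonnegative processes, bounded by a process $\bar\rho^s$ satisfying \eqref{eq:dom}. Suppose that, for some $\varepsilon>0$ and all $s$,
\[
\PP\Bigl[\int_0^1\!\!\int\rho^{s,\theta}\ud A\ud\theta>4^s\Bigr]>\varepsilon .
\]
Then there are disjoint Borel sets $O_s\subseteq(0,T]$ and deterministic step functions $\theta_s$ such that, with positive probability, $\int_{O_s}\rho^{s,\theta_s(t)}_t\ud A_t\ge1$ for infinitely many $s$.
\end{lem}

\begin{proof}
By \eqref{eq:dom}, we can partition $(0,T]$ into finitely many deterministic intervals so finely that, with probability at least $1-\varepsilon/2$, all have $\bar\rho^s\mathrm dA$-mass at most $5$. Let $\Omega_s$ be the event that this holds and that the double integral exceeds $4^s$. Then $\PP[\Omega_s]\ge\varepsilon/2$.

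On an auxiliary space, mark each interval of the $s$-th partition with probability $2^{-s-2}$, and draw a uniform value of $\theta_s$ on it. Make all these choices independently. Let $O_s$ be the set of times marked at stage $s$ and at no earlier stage.

Fix $\omega\in\Omega_s$. The integral of $\rho^{s,\theta_s(t)}_t$ over the intervals marked at stage $s$ is a sum of independent variables in $[0,5]$, with mean at least $2^{s-2}$. For $s\ge8$, Chebyshev's inequality shows that it is at least $2$ with probability at least $1/2$. Given stage $s$, each time is marked at an earlier stage with probability at most $1/4$. By Markov's inequality, at least half of the integral comes from $O_s$ with conditional probability at least $1/2$.

So the $s$-th event has joint probability at least $\varepsilon/8$ for all $s\geq8$. Infinitely many occur with joint probability at least $\varepsilon/8$, and Fubini's theorem provides a deterministic choice.
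\end{proof}

\begin{prop}\label{prop:unif}
For every $\varepsilon>0$ there are $n\ge0$ and $L<\infty$ such that every test family, of any order, satisfies
\[
\PP\Bigl[\int_0^1\!\!\int\Gamma_n(W^\theta)\ud A\ud\theta>L\Bigr]\le\varepsilon .
\]
\end{prop}

\begin{proof}
Suppose not. Put $n(s)=0$ under (2), and $n(s)=2^s$ under (3). There are test families $W^{s,\theta}$, of orders $j_s$, such that Lemma~\ref{lem:mix} applies to $\rho^{s,\theta}=\Gamma_{n(s)}(W^{s,\theta})$. For $t\in O_s$ put
\[
W_t(x)=W_t^{s,\theta_s(t)}(f_{j_s}(x)),\qquad\rho_t=\rho_t^{s,\theta_s(t)},
\]
with $W_t(x)=0$ when $f_{j_s}(x)=0$. Outside $\bigcup_sO_s$ put $W=0$ and $\rho=0$. After multiplying $W$ by a positive $\bF$-predictable process, we may assume that $|W|\le1$ and $K(|W|)\le1$. Then $N=W*\mu-W*\nu$ is a locally bounded $\bF$-local martingale of finite variation. For a predictable function $y$, write $\hat y_t=K_t(y)\Delta A_t$.

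\emph{Under \textup{(2)}.} By enumerating the rational points, select a $\bG$-predictable $\pi$ such that $y=\pi W\ge-1/2$ and $K'(u(y))-K(y)\ge\rho/2$. Let $\pi^r=\pi\I_{\{|\pi|\le r\}}$ and $y^r=\pi^rW$. With products taken over the jumps of $X$, define
\[
V^r=\Exp\Bigl(\frac{\pi^r}{1+\hat y^r}\cdot N\Bigr),\qquad Z^r=\mathrm e^{u(y^r)*\nu'}\prod\bigl(1-u(y^r)\bigr).
\]
The process $V^r$ is an insider's wealth for $N^\tau$. Its jump factors are $(1+y^r)/(1+\hat y^r)$, so that $V^r\ge\mathrm e^{-y^r*\nu}\prod(1+y^r)$. The process $Z^r$ is a $\bG$-supermartingale, by It\^o's formula and the inequality $(1+a)\mathrm e^{-a}\le1$. Since $(1+y)(1-u(y))=1$,
\[
V^r_TZ^r_T\ge\exp\Bigl(\frac12\int\I_{\{|\pi|\le r\}}\rho\ud A\Bigr).
\]
By (2), the left side is bounded in probability as $r\to\infty$. Hence $\int\rho\ud A<\infty$ a.s., contrary to Lemma~\ref{lem:mix}.

\emph{Under \textup{(3)}.} Keep only the first coordinates of $W$ and $N$. For a real $\bG$-predictable $H$, put
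\[
y=HW,\qquad a=(K'-K)(h(y)),\qquad g=a+K'(h(y)^2).
\]
Since $h$ is odd, we can select $H$ so that $a\ge0$ and $g\ge2^sK(q(y))+\rho/2$ on $O_s$. Note that $g\Delta A\le4$. Reset $H_t$ to zero at those $t\in O_s$ where $\int_{O_s\cap(0,t)}g\ud A\ge1$, and keep the notation $y,a,g$ for the new $H$. Now
\[
1\wedge\frac12\int_{O_s}\rho\ud A\le\int_{O_s}g\ud A\le5 .
\]
Thus $q(y)*\nu\le5$, while $\int g\ud A=\infty$ with positive probability.

The measure $\nu^N$ is the image of $\nu$ under $W-\hat W$, together with atoms of mass $1-\nu(\{t\}\times\R^d)$ at $-\hat W_t$. Jensen's inequality gives $\sum_tq(\hat y_t)\le q(y)*\nu$. Therefore
\[
Q^N(H)\le2q(y)*\nu+2\sum_tq(\hat y_t)\le20,
\]
and $H$ is $N^\tau$-integrable in $\bG$ by (B). In particular $\sum(H\Delta N)^2<\infty$. As $\sum\hat y^2<\infty$, the process $y^2*\mu$ is finite. Then $h(y)^2*\mu$ is finite with bounded jumps, so its compensator $h(y)^2*\nu'$ is finite.

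With $y^r=y\I_{\{|H|\le r\}}$, we have
\[
(H\I_{\{|H|\le r\}})\cdot N=h(y^r)*(\mu-\nu')+(a\I_{\{|H|\le r\}})\cdot A+(y^r-h(y^r))*(\mu-\nu).
\]
The left side converges in probability as $r\to\infty$. The first term on the right is bounded in probability, since its predictable bracket is at most $h(y)^2*\nu'$. The last term is bounded by $y^2*\mu+q(y)*\nu$. Hence $\int a\ud A<\infty$, and so $\int g\ud A<\infty$ a.s. This is a contradiction.
\end{proof}

\subsection{The insider's advantage in $d$ dimensions}
For $\pi\in\R^d$ put $Q_t(\pi)=\pi^\top c_t\pi+K_t(q(\pi x))$.

\begin{prop}\label{prop:rate}
We have $B(X)=\beta\cdot A$ for a $\bG$-predictable $\beta$. For $\phi\in\Phi$, define
\[
R^\phi_t(\pi)=\phi'(0)\,\pi\beta_t+(K'_t-K_t)\bigl(\phi(\pi x)-\phi'(0)\pi x\bigr).
\]
Then, for every $\delta>0$,
\begin{equation}\label{eq:rate}
\int\sup_{\pi\in\R^d}\bigl(R^\phi_t(\pi)-\delta Q_t(\pi)\bigr)\ud A_t<\infty\qquad\text{a.s.}
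\end{equation}
\end{prop}

\begin{proof}
Choose an $\bF$-predictable orthonormal eigenbasis $(e^i)$ of $c$, with eigenvalues $\lambda^i$. Apply Lemma~\ref{lem:drift}(ii) to each $e^i\cdot X^c$. This gives $B(X^c)=\beta^c\cdot A$, with $\beta^c=\sum_i\alpha^i\lambda^ie^i$ and $\int\sum_i(\alpha^i)^2\lambda^i\ud A<\infty$. The continuous part contributes at most $\phi'(0)^2\sum_i(\alpha^i)^2\lambda^i/(4\delta)$ to the supremum. We may therefore assume that $X^c=0$.

The local martingales $f_j*(\mu-\nu)$ converge to $X$ locally in $\mathcal H^1(\bF)$, because $q(|x-f_j|)*\nu\to0$ locally in $L^1$. Their $\bG$-drifts are $\beta^j\cdot A$, with $\beta^j=(K'-K)(f_j)$. By Lemma~\ref{lem:drift}(i), $B(X)=\beta\cdot A$, and $\beta^j\to\beta$ a.e.\ along a subsequence. Put
\[
\Psi^j_t=\sup_\pi\bigl\{(\kappa'^j_t-\kappa^j_t)(\phi(\pi x))-\delta\kappa^j_t(q(\pi x))\bigr\}.
\]
Since $|\phi(y)-\phi'(0)y|\le Cq(y)$, dominated convergence shows that the supremum $\Psi\geq0$ in \eqref{eq:rate} satisfies $\Psi\le\liminf_j\Psi^j$ a.e., along that subsequence.

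Fix $\varepsilon>0$, and take $n$ and $L$ from Proposition~\ref{prop:unif}. Round each nonzero atom of $\kappa^j_t$ up to a power of two. This gives an $\bF$-predictable measure $m_t$ that takes only countably many values. By \eqref{eq:supp}, $\kappa'^j_t$ is a.e.\ carried by the support of $m_t$.

For each value of $m_t$, apply Proposition~\ref{prop:ineq} on its support. Extend the random $W$ by zero to $U_j$, and realise it as a Borel function of $\theta\in[0,1]$. We obtain a test family of order $j$ with $\Psi^j\le C\int_0^1\Gamma_n(W^\theta)\ud\theta$ a.e., where $C$ does not depend on $j$. Hence $\PP[\int\Psi^j\ud A>CL]\le\varepsilon$ for all $j$. By Fatou's lemma, the same bound holds for $\Psi$. As $\varepsilon$ is arbitrary, \eqref{eq:rate} follows.
\end{proof}

\subsection{Condition \NA\ in the enlarged filtration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2). We assume (2) or (3), and prove both (3) and (1). Condition (A) holds by Lemma~\ref{lem:A}.

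\emph{Step 1: integrability.} Let $H$ be $\bG$-predictable with $\int Q(H)\ud A<\infty$, and put $y=Hx$. By \cite[Theorem III.6.30]{JS}, $H$ is $X^\tau$-integrable on $[0,T]$ if
\[
H^\top cH,\qquad K'(h(y)^2),\qquad|H\beta-K'(y-h(y))|
\]
are $\mathrm dA$-integrable. The first is at most $Q(H)$. The second equals $R^{h^2}(H)+K(h(y)^2)$, and the third equals $|R^h(H)-K(y-h(y))|$. These are integrable by \eqref{eq:rate} with $\phi=h^2,h,-h$. So $H$ is integrable. For $d=1$ this is (B), which proves (3).

\emph{Step 2: strictly positive local martingales.} Let $M$ be a vector of strictly positive $\bF$-local martingales, and let $X^i=(1/M^i_-)\cdot M^i$. We show that \NA$(\bG,M^\tau)$ holds. For $\pi$ with $\pi x>-1$ $K'$-a.e., put
\[
G(\pi)=\pi\beta-\pi^\top c\pi-K'\Bigl(\frac{(\pi x)^2}{1+\pi x}\Bigr).
\]
This function is concave, and $G(0)=0$.

We use \cite[Theorem 3.15]{KK}, which in our notation gives the following. Call $\xi$ an \emph{immediate arbitrage} at $(\omega,t)$ if $c\xi=0$, $\xi x\ge0$ $K'$-a.e.\ and $\xi\beta\ge K'(\xi x)$, unless $\xi x=0$ $K'$-a.e.\ and $\xi\beta=0$. If a.e.\ there is no immediate arbitrage, then there is a predictable pointwise optimal portfolio $\varrho$. It satisfies $\varrho x>-1$ $K'$-a.e.\ and $G(\varrho)\ge0$; the latter is the inequality $\mathfrak{rel}(0\mid\varrho)\le0$ of \cite{KK}. If $\varrho$ is integrable, then every strictly positive wealth process divided by $\Exp(\varrho\cdot X)$ is a supermartingale, and so \NA\ holds. (The convention in \cite{KK} that the initial $\sigma$-field is trivial can be met by shifting time.)

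Let $\Psi$ be the supremum in \eqref{eq:rate} for $\phi(y)=u(y\vee(-1/2))$ and $\delta=1/2$. Suppose that $\pi x\ge-1/2$ $K'$-a.e. The same then holds $K$-a.e., since the supports agree. Hence $R^\phi(\pi)\ge G(\pi)+Q(\pi)$, and
\begin{equation}\label{eq:GQ}
G(\pi)+\tfrac12Q(\pi)\le\Psi<\infty .
\end{equation}

If $\xi$ were an immediate arbitrage, then $G(\lambda\xi)\ge0$, and so $Q(\lambda\xi)\le2\Psi$, for all $\lambda>0$. Thus $\xi x=0$ $K$-a.e., and therefore $K'$-a.e. Then $\lambda\xi\beta=G(\lambda\xi)\le\Psi$ for all $\lambda>0$, which gives $\xi\beta=0$. So there is no immediate arbitrage, and $\varrho$ exists.

By concavity, $G(\varrho/2)\ge0$. Now \eqref{eq:GQ} yields $Q(\varrho)\le4Q(\varrho/2)\le8\Psi$. By Step 1, $\varrho$ is integrable, and \NA$(\bG,M^\tau)$ follows.

\emph{Step 3: general markets.} Let $Y$ be an $\bF$-deflator for $S$, and put $M=(Y,Y(1+S^1),\dots,Y(1+S^d))$. The process $S^\tau$ is a $\bG$-semimartingale. If $V$ is an insider's wealth for $S^\tau$, then $Y^\tau V$ is an insider's wealth for $M^\tau$. For bounded strategies this is integration by parts. The general case follows by truncation, since the space of stochastic integrals is closed in the semimartingale topology. By Step 2, the variables $Y_{T\wedge\tau}V_T$ are bounded in probability, and hence so are the $V_T$. This proves (1).
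\end{proof}

\section{Arbitrage of the First Kind in Initially Enlarged Filtrations}\label{sec:init}

We return to the setting of \S\ref{sub:init} and assume Jacod's hypothesis. We use the familiar product-space description of the enlargement \cite{Jac}. Equip $\Omega\times E$ with $\overline\PP=\PP\otimes\gamma$ and the right-continuous filtration generated by $\F_t\otimes\mathcal B_E$. The image $\widetilde\PP$ of $\PP$ under $\omega\mapsto(\omega,J(\omega))$ is locally absolutely continuous with respect to $\overline\PP$, with density process $p$. Substituting $x=J$ turns stochastic integrals under $\widetilde\PP$ into stochastic integrals in $\bG$. On $(0,\infty)$, every $\bG$-predictable process is of the form $H^J$, with $H$ measurable for $\mathcal B_E\otimes\mathcal P(\bF)$.

\subsection{Compensators of stopping times}

\begin{lem}\label{lem:init}
For every $\bF$-stopping time $\sigma$ we have $\mathrm d\widetilde D^\sigma\ll\mathrm dD^\sigma$ a.s. The reverse relation holds if and only if \eqref{eq:N} holds.
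\end{lem}

\begin{proof}
For $\Sigma\in\mathcal B_E\otimes\mathcal P(\bF)$, let $\Omega^x=\{0<\sigma<\infty,\ (x,\cdot,\sigma)\in\Sigma\}\in\F_{\sigma-}$. Taking optional and predictable projections of $p^x_T$ and letting $T\to\infty$, we get
\begin{align*}
\EE[(\I_{\Sigma^J}\cdot\widetilde D^\sigma)_\infty]&=\int_E\EE[p^x_\sigma\I_{\Omega^x}]\,\gamma(\mathrm dx),\\
\EE[(\I_{\Sigma^J}\cdot D^\sigma)_\infty]&=\int_E\EE[p^x_{\sigma-}\I_{\Omega^x}]\,\gamma(\mathrm dx).
\end{align*}
Since $p^x$ is absorbed at zero, the first expression vanishes whenever the second does. This gives the first claim.

Suppose the first expression vanishes and the second does not. For $x$ in a set of positive measure, the event $\Omega^x\cap\{p^x_{\sigma-}>0\}\in\F_{\sigma-}$ then has positive probability, and $\eta^x=\sigma$ a.s.\ on it. So \eqref{eq:N} fails.

Conversely, a monotone class argument gives a $\mathcal B_E\otimes\mathcal P(\bF)$-measurable $\psi$ such that, for every $x$,
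\[
\psi^x_\sigma=\PP[\eta^x=\sigma<\infty\mid\F_{\sigma-}]\quad\text{a.s.\ on }\{\sigma<\infty\}.
\]
Here we use that $\{\eta^x=\sigma<\infty\}=\{0<\sigma<\infty,\ p^x_{\sigma-}>0=p^x_\sigma\}$ is jointly measurable. If \eqref{eq:N} fails, then $\Sigma=\{\psi=1\}$ makes the first expression zero and the second positive.
\end{proof}

\subsection{Condition \NA\ in the initially enlarged filtration}

\begin{proof}[Proof of Theorem~\ref{thm:init}]
(1) Let $Y$ be an $\bF$-deflator for $S$, and put $X^i=(1+S^i_-)^{-1}\cdot S^i$. Let $A$ be an $\bF$-predictable increasing process dominating the $\bF$-characteristics of $X$, and let $K_t(\mathrm dz)$ be the corresponding jump kernel. By Girsanov's theorem on the product space, $X$ is a $\bG$-semimartingale whose characteristics are also dominated by $A$. Let $K'$ be its jump kernel in $\bG$. By Lemma~\ref{lem:init} and the hypothesis, $K$ and $K'$ have a.e.\ the same support, as in \eqref{eq:supp}.

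Let $\pi^J$ be a bounded $\bG$-predictable process with $\pi^J\Delta X>-1$. Then $K'(\pi^Jz<-1)=0$ a.e., and therefore $K(\pi^Jz<-1)=0$ a.e. Put $\bar\pi^x=\pi^x\I_{\{K(\pi^xz<-1)=0\}}$. Then $\bar\pi^J\cdot X=\pi^J\cdot X$ in $\bG$.

Under $\overline\PP$, the process $X$ keeps its $\bF$-characteristics and $Y$ remains a deflator. So $\Exp(\bar\pi\cdot X)$ is a nonnegative wealth process, and $Y_T\Exp(\bar\pi\cdot X)_T$ has $\overline\PP$-mean at most one. As $\pi$ varies, the variables $\Exp(\bar\pi\cdot X)_T$ are thus bounded in $\overline\PP$-probability, and hence in $\widetilde\PP$-probability. In other words, the variables $\Exp(\pi^J\cdot X)_T$ are bounded in $\PP$-probability.

If $V$ is any insider's wealth, then $(1+V)/2=\Exp(H\cdot X)$ for some $H$ with $H\Delta X>-1$. Truncating $H$ shows that $(1+V_T)/2$ is a limit in probability of the variables just considered. This proves \NA$(\bG,S)$.

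(2) Sufficiency follows from (1). If \eqref{eq:N} fails for some $\sigma$, then (A) fails by Lemma~\ref{lem:init}. The proof of Lemma~\ref{lem:A}, which does not use the standing assumption of Section~\ref{sec:gen}, then provides the required martingale.
\end{proof}

\end{document}
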